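\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\sect}[1]{\S\ref{sec:#1}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\def\cO{\mathcal{O}}
\def\cU{\mathcal{U}}
\def\ee{\varepsilon}
\def\ri{{\rm i}}
\def\re{{\rm e}}
\def\Real{{\rm Re}}

\begin{document}

\title{A self-excited feedback system with no periodic orbit.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Lur'e system is a linear system of ODEs closed by a single scalar nonlinearity. It is self-excited if the linear part is stable, the nonlinearity is bounded, and its only equilibrium is hyperbolic and unstable. Almost every solution of such a system oscillates indefinitely, and harmonic balance always predicts a limit cycle. Beyond two dimensions, however, a periodic orbit has only been proved to exist under further hypotheses. Here it is shown that some further hypothesis is necessary. A smooth self-excited Lur'e system is constructed in six dimensions for which every solution converges either to the equilibrium or to one of two invariant tori carrying irrational flows. The system consists of a slow oscillator and two fast resonators. The resonators can halt the slow oscillation when they act together, but neither can do so alone. The proof is analytic and accounts for all initial conditions.
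\end{abstract}

%===============================================================================
\section{Introduction}
\label{sec:intro}

Many oscillators consist of a stable linear system whose output is returned to its input through one nonlinear element. In an electronic oscillator this element is an amplifier or a diode, and in the Goodwin model of gene regulation it represents repression by an end product. The resulting ODEs are known as {\em Lur'e systems}. The standard way to make such a system oscillate is to ensure that its solutions are bounded and that its only equilibrium is unstable. The system is then {\em self-excited}.

Must a self-excited Lur'e system have a periodic orbit? In two dimensions it must, by the Poincar\'e--Bendixson theorem. In any number of dimensions, Yakubovich \cite{Ya73} obtained the weaker conclusion that almost every solution is bounded and fails to converge. Much work has been devoted to closing the gap between these two statements, see Burkin and Leonov \cite{BuLe77} and the monograph \cite{LeBu96}. A periodic orbit exists for monotone cyclic feedback systems \cite{HaTy77,MaSm90}, and under frequency-domain or cone conditions that make the recurrent dynamics two-dimensional \cite{Sm80,Sa09,MiFo18,KaGi25}. It also exists if higher harmonics are attenuated strongly enough to justify harmonic balance \cite{MeBe75}. Each of these results requires more than self-excitation. To our knowledge it has not been determined whether or not self-excitation alone is sufficient.

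For unrestricted vector fields, periodic orbits can be removed by inserting `plugs'. This was done by Wilson \cite{Wi66} in four or more dimensions, and by Kuperberg \cite{Ku94} in three dimensions in her smooth counterexample to the Seifert conjecture. But a plug is a local modification, and Lur'e systems cannot be modified locally. A change to the nonlinearity alters the vector field on whole hyperplanes, and only in one fixed direction.

Here we show that the answer is nevertheless negative. We couple a slow oscillator to two fast resonators through a nonlinearity that contains a steep step. While the slow oscillator presses against the step, the resonators are unstable. If both are excited they halt the slow motion, and the orbit is trapped near a torus, much as in Wilson's plug. A single resonator is too weak to do this, so there is no fast periodic orbit. That one nonlinear element with automatic bias can sustain two frequencies at once is known from the study of class C oscillators \cite{DiEd58}.

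The main difficulty is to exclude a slow periodic orbit on which one or both resonators stay quiet. We arrange that during each slow cycle the resonators decay to an exponentially small level and then receive a kick of algebraically small size. The step amplifies this kick in both resonators at the same rate. The kick has the role that limited smoothness has in preventing a delayed Hopf bifurcation \cite{Ne87}.

The paper is arranged as follows. The main result is stated in \sect{setup} and the example is defined in \sect{system}. Its averaged fast dynamics is analysed in \sect{averaged} and \sect{eq}. We then show how orbits are trapped, \sect{capture}, and how the resonators are excited, \sect{kick}. These results are combined in \sect{limit} to locate all limit sets. The tori are constructed in \sect{tori}, the proof is completed in \sect{proof}, and remaining questions are given in \sect{conc}.

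Below, $\av{\cdot}$ denotes the average over all angles that appear, and an orbit is {\em complete} if it is defined for all $t \in \mathbb{R}$.

%===============================================================================
\section{Preliminaries and main result}
\label{sec:setup}

A Lur'e system has the form
\begin{equation}
\dot{x} = A x + b \,\varphi(y), \qquad y = c^{\sf T} x,
\label{eq:lure}
\end{equation}
where $x, b, c \in \mathbb{R}^n$ and $\varphi : \mathbb{R} \to \mathbb{R}$ is $C^1$. We call \eqref{eq:lure} {\em self-excited} if
\begin{enumerate}
\item[(i)] $A$ is Hurwitz (its eigenvalues have negative real part) and $\varphi$ is bounded, and
\item[(ii)] there is exactly one equilibrium, and it is hyperbolic and unstable.
\end{enumerate}
By (i), every forward orbit is bounded.

Let $G(\lambda) = c^{\sf T} (\lambda I - A)^{-1} b$. Harmonic balance looks for solutions $y \approx y_0 + r \cos(\omega t)$ by solving
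\begin{equation}
y_0 = G(0) \av{\varphi(y_0 + r \cos\theta)}, \qquad G(\ri\omega) N(y_0,r) = 1,
\label{eq:hb}
\end{equation}
where $N = \frac{2}{r} \av{\varphi(y_0 + r\cos\theta) \cos\theta}$. The following elementary observation shows why a periodic orbit is expected. It is not used later.

\begin{proposition}
If \eqref{eq:lure} is self-excited, then \eqref{eq:hb} has a solution with $r, \omega > 0$.
\label{pr:hb}
\end{proposition}

\begin{proof}
We have $\det(\lambda I - A - k b c^{\sf T}) = \det(\lambda I - A)(1 - k G(\lambda))$. The function $y - G(0)\varphi(y)$ tends to $\pm\infty$ as $y \to \pm\infty$. By (ii) it has a single zero $y^*$, and this zero is simple. Thus $1 - k G(0) > 0$ for $k = \varphi'(y^*)$, and hence for all $k$ between $0$ and $\varphi'(y^*)$. So $A + k b c^{\sf T}$ loses stability at some $k^*$ strictly between these values through eigenvalues $\pm\ri\omega \ne 0$, and $k^* G(\ri\omega) = 1$. By degree theory, the solution set of the first equation in \eqref{eq:hb} contains continua that join $(y^*,0)$ to arbitrarily large values of $r$. Since $N \to \varphi'(y^*)$ at $(y^*,0)$, and $N \to 0$ as $r \to \infty$, somewhere $N = k^*$.
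\end{proof}

Our main result shows that this prediction can fail completely.

\begin{theorem}
There exists a self-excited Lur'e system with $n = 6$ and $\varphi \in C^\infty$ that has no non-constant periodic solution. Its linear part is controllable and observable. Every solution converges to the equilibrium or to one of two invariant two-dimensional tori, and on each torus the flow is $C^1$-conjugate to a linear flow with rationally independent frequencies.
\label{th:main}
\end{theorem}

By appending uncoupled equations $\dot{x}_i = -x_i$ we obtain self-excited systems with no periodic orbit for all $n \ge 6$.

%===============================================================================
\section{A six-dimensional system}
\label{sec:system}

Our variables are $v, S \in \mathbb{R}$ and $z_1, z_2 \in \mathbb{C}$, and the system is
\begin{equation}
\begin{aligned}
\dot{v} &= S + 2\beta v - u, \\
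\dot{S} &= -\beta^2 (v + a + D u), \\
\dot{z}_j &= (\ri\omega_j - 1) z_j + \tfrac{1}{4} u, \qquad j = 1,2,
\end{aligned}
\qquad\qquad
\begin{aligned}
u &= \psi(y), \\
y &= v + \Real(z_1 + z_2).
\end{aligned}
\label{eq:sys}
\end{equation}
Here $\beta > 0$ is small, $\nu \in [0,1]$ is a tuning parameter, and
\begin{equation}
D = 0.497, \qquad \ee = \beta^3, \qquad \omega_1 = \frac{1}{\ee}, \qquad \omega_2 = \frac{\sqrt{2}}{\ee} + \ee\nu.
\nonumber
\end{equation}
Fix a $C^\infty$ function $H$ with $H = 0$ on $(-\infty,0]$, $H' > 0$ on $(0,1)$, and $H = 1$ on $[1,\infty)$. Let
\begin{equation}
h(y) = H\!\left( \frac{y}{w} \right), \qquad
\chi(\xi) = 4 (\xi + \ell) \, H\!\left( -1 - \frac{\xi}{\ell} \right),
\nonumber
\end{equation}
and
\begin{equation}
\psi(y) = (1 + 4\beta y) h(y) + \chi(\beta y) + \ee^L H\!\left( \frac{y + a/2}{\ee^2} \right).
\label{eq:psi}
\end{equation}
The first term is the step, the second turns the slow oscillator around, and the third supplies the kick. Each term is non-decreasing, and
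\begin{equation}
\psi(y) = 0, \qquad \text{for all } -\frac{\ell}{\beta} \le y \le -\frac{a}{2}.
\label{eq:dead}
\end{equation}

The positive constants $a$ and $w$ are chosen in \sect{eq}, $\ell$ is chosen in \sect{kick}, and the integer $L \ge 1$ is chosen in \sect{tori}. None of them depends on $\beta$ or $\nu$. The symbols $\cO(\cdot)$ and $o(1)$ refer to the limit $\beta \to 0$ and are uniform in $\nu$. We write $C$ for constants independent of $\beta$ and $\nu$.

\begin{lemma}
For small $\beta$, a translation converts \eqref{eq:sys} into a self-excited Lur'e system with a controllable and observable linear part. The equilibrium of \eqref{eq:sys} is
\begin{equation}
x^* : \qquad v = -a, \quad S = 2\beta a, \quad z = 0.
\nonumber
\end{equation}
On every bounded complete orbit,
\begin{equation}
|\beta v| + |S| + |z| \le C, \qquad S \ge \beta v - C\beta.
\label{eq:apriori}
\end{equation}
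\label{le:basic}
\end{lemma}

\begin{proof}
Let $\varphi(y) = \psi(y) - 4\beta y$. This equals $4\ell$ for $\beta y \le -2\ell$ and $1 + \ee^L$ for $y \ge w$, and $-4\beta w \le \varphi \le C$ everywhere. Put $\xi = \beta v$, $\tau = \beta t$, and $\tilde{u} = \varphi(y) + 4\beta\,\Real(z_1+z_2)$, so that $u = 4\xi + \tilde{u}$. Then
\begin{equation}
\frac{d\xi}{d\tau} = S - 2\xi - \tilde{u}, \qquad
\frac{dS}{d\tau} = -\xi - \beta (a + 4D\xi + D\tilde{u}), \qquad
\dot{z}_j = (\ri\omega_j - 1) z_j + \xi + \tfrac{1}{4}\tilde{u}.
\nonumber
\end{equation}
When $\beta = 0$ the matrix of the $(\xi,S)$-equations has the double eigenvalue $-1$. So on a bounded complete orbit we have, in the supremum norm,
\begin{equation}
\|(\xi,S)\| \le C (\|\tilde{u}\| + \beta a), \qquad
\|z\| \le C (\|\xi\| + \|\tilde{u}\|), \qquad
\|\tilde{u}\| \le \sup|\varphi| + C\beta\|z\|.
\nonumber
\end{equation}
This gives the first part of \eqref{eq:apriori}. The second part follows from $\frac{d}{d\tau}(S - \xi) = -(S - \xi) + \varphi(y) + \cO(\beta)$.

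Let $A$ be the matrix of the system obtained by deleting $\varphi$ and $a$. The same three inequalities, without $\varphi$ and $a$, apply to any solution of $A x = \lambda x$ with $\Real(\lambda) \ge 0$, and imply $x = 0$. Thus $A$ is Hurwitz. The constant term $-\beta^2 a$ can therefore be removed by translating $x$, which only shifts the argument of $\varphi$.

At an equilibrium, $y + a + (D - \cO(\ee^2))\psi(y) = 0$. Since $\psi$ is non-decreasing, the only solution is $y = -a$, which gives $x^*$. By \eqref{eq:dead} the eigenvalues at $x^*$ are $\beta$ (twice) and $-1 \pm \ri\omega_j$. Finally, the transfer function from $u$ to $y$ is
\begin{equation}
-\frac{\lambda + \beta^2 D}{(\lambda - \beta)^2} + \frac{1}{4} \sum_{j=1}^2 \frac{\lambda + 1}{(\lambda+1)^2 + \omega_j^2}.
\nonumber
\end{equation}
This has degree six, so the linear part of \eqref{eq:sys} is controllable and observable. Both properties are preserved by the feedback $4\beta y$.
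\end{proof}

%===============================================================================
\section{The averaged system}
\label{sec:averaged}

Write $r_j = |z_j|$, $r = (r_1,r_2)$, and $X = (v,r,S)$. Within averages we put $y = v + r_1\cos\theta_1 + r_2\cos\theta_2$, and we define
\begin{equation}
F = \av{h(y)}, \qquad m_j = \av{h(y)\cos\theta_j}, \qquad K_j = \av{h'(y)\sin^2\theta_j}.
\nonumber
\end{equation}
Integration by parts gives $m_j = r_j K_j$. The {\em averaged system} is
\begin{equation}
\dot{v} = S - F(v,r), \qquad
\dot{r}_j = -r_j + \tfrac{1}{4} m_j = \left( \tfrac{1}{4} K_j - 1 \right) r_j \,,
\label{eq:avg}
\end{equation}
where $r_1, r_2 \ge 0$ and $S$ is a constant. The slow motion of $S$ is described by the {\em drift}
\begin{equation}
g(v,r) = -\big( v + a + D F(v,r) \big).
\nonumber
\end{equation}

\begin{lemma}
Consider a sequence of solutions of \eqref{eq:sys} for which $\beta \to 0$ and $X(0)$ converges. Then, uniformly on compact intervals of $\mathbb{R}$, $(v(t),r(t))$ converges to the corresponding solution of \eqref{eq:avg}, and $\beta^{-2}(S(t) - S(0))$ converges to $\int_0^t g$ evaluated along this solution.
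\label{le:averaging}
\end{lemma}

\begin{proof}
On compact intervals the functions $v$ and $z_j \re^{-\ri\omega_j t}$ are uniformly bounded and uniformly Lipschitz, so have convergent subsequences. Also $\psi \to h$ uniformly on compact sets. For every non-zero $k \in \mathbb{Z}^2$ we have $|k \cdot \omega| \to \infty$, so $(\omega_1 t, \omega_2 t)$ becomes equidistributed in $\mathbb{T}^2$ on every time interval. We can therefore pass to the limit in the integral form of \eqref{eq:sys}. Since $\av{h(y)\sin\theta_j} = 0$, the result is \eqref{eq:avg}, whose solutions are unique.
\end{proof}

Next we show that \eqref{eq:avg} is gradient-like. The Lyapunov function is of a type used for gradient descent--ascent algorithms \cite{YaKi20}.

\begin{lemma}
If $0 < S < 1$, then the $\omega$-limit set of every solution of \eqref{eq:avg} is a non-empty, compact, connected set of equilibria.
\label{le:lyap}
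\end{lemma}

\begin{proof}
Let $\tilde{h}(y) = \int_0^y h$ and $W(v,r) = \langle \tilde{h}(y) \rangle$, so that $\nabla W = (F,m_1,m_2)$. Wherever $0 < F < 1$, the range of $y$ meets $(0,w)$, and so $\frac{\partial F}{\partial v} > 0$. Thus $F = S$ has a unique smooth solution $v_*(r)$, and this minimises $W - Sv$. Let $W_*(r)$ be the minimum value. Then $\nabla W_* = m^*$, where $m^* = m(v_*(r),r)$. Since $h$ is monotone,
\begin{equation}
|m_j - m_j^*| \le |F - S| = |\dot{v}|.
\nonumber
\end{equation}
Let $V = 2|r|^2 + W - Sv - 2W_*$. By using $4r = m - 4\dot{r}$ we obtain
\begin{equation}
\dot{V} = -\dot{v}^2 - 4|\dot{r}|^2 + 2(m - m^*) \cdot \dot{r}
\le -\dot{v}^2 - 4|\dot{r}|^2 + 2\sqrt{2}\,|\dot{v}|\,|\dot{r}|
\le -\tfrac{1}{3}\dot{v}^2 - |\dot{r}|^2.
\nonumber
\end{equation}
Evaluating $W - Sv$ at $v = -r_1 - r_2$ shows that $W_* \le S(r_1+r_2)$, and Jensen's inequality gives $W \ge \tilde{h}(v)$. Thus $V \to \infty$ as $|(v,r)| \to \infty$, and the result follows from LaSalle's invariance principle.
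\end{proof}

\begin{lemma}
If $S = 0$, then every complete solution of \eqref{eq:avg} with $r$ bounded has $r \equiv 0$.
\label{le:zero}
\end{lemma}

\begin{proof}
Here $\dot{v} = -F \le 0$. If $v \to \infty$ as $t \to -\infty$, then $K_j = 0$ for all sufficiently negative $t$. Otherwise $v$ has a finite limit $v_0$ and $\int_{-\infty}^0 F < \infty$. In this case $|m_j| \le F$ implies $r \to 0$ as $t \to -\infty$. Hence $h(v_0) = 0$, so $h'(v_0) = 0$ and $K_j \to 0$. In both cases $\dot{r}_j \le -\frac{1}{2} r_j$ for all sufficiently negative $t$, so boundedness forces $r_j \equiv 0$.
\end{proof}

%===============================================================================
\section{Equilibria of the averaged system}
\label{sec:eq}

Let $0 < S < 1$. An equilibrium of \eqref{eq:avg} has $F = S$ and $m_j = 4r_j$. Since $y h(y) \ge 0$,
\begin{equation}
0 \le \av{y h(y)} = vS + \tfrac{1}{4}\left( m_1^2 + m_2^2 \right).
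\nonumber
\end{equation}
Among functions with values in $[0,1]$ and mean $S$, the average against $\cos\theta_j$ is greatest for the indicator of $|\theta_j| < \pi S$. Thus $0 \le m_j \le \frac{\sin(\pi S)}{\pi}$, and so at every equilibrium
\begin{equation}
g \le S \left( \frac{\sin^2(\pi S)}{2\pi^2 S^2} - D \right) - a.
\label{eq:gbound}
\end{equation}
If $r_1 r_2 = 0$, then the fraction in \eqref{eq:gbound} can be halved. This fraction is always less than $\frac{1}{2}$, and is less than $0.496$ for $S \ge \frac{1}{20}$. This proves the following.

\begin{lemma}
Let $0 < S < 1$. An equilibrium of \eqref{eq:avg} has $g < 0$ unless $r_1, r_2 > 0$ and $a < S < \frac{1}{20}$.
\label{le:drift}
\end{lemma}

To find the remaining equilibria we first take $r_1 = r_2 = R$ and let $w \to 0$. Put $\Xi = \cos\theta_1 + \cos\theta_2$ and
\begin{equation}
P(q) = \av{1_{\Xi > q}}, \qquad M(q) = \av{\Xi \, 1_{\Xi > q}}.
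\nonumber
\end{equation}
These functions are continuous. On $(0,2)$ we have $P' = -f$ and $M' = -qf$, where the density $f$ of $\Xi$ is smooth and positive. It has a positive limit as $q \to 2$ because the maximum of $\Xi$ is non-degenerate. Now
\begin{equation}
F = \int h'(y) \, P\!\left( \frac{y-v}{R} \right) dy, \qquad
m_1 + m_2 = \int h'(y) \, M\!\left( \frac{y-v}{R} \right) dy.
\nonumber
\end{equation}
So as $w \to 0$ the restriction of \eqref{eq:avg} to $r_1 = r_2 = R$ converges to
\begin{equation}
\dot{v} = S - P(q), \qquad \dot{R} = -R + \tfrac{1}{8} M(q), \qquad q = -\frac{v}{R}.
\label{eq:ideal}
\end{equation}
The convergence is locally uniform for $R > 0$, and includes all derivatives where $0 < q < 2$.

For $0 < S < \frac{1}{2}$ the system \eqref{eq:ideal} has a unique equilibrium, given by $P(q) = S$ and $R = \frac{M(q)}{8}$. Its Jacobian matrix has trace $-1 - \frac{f}{R}\big( 1 - \frac{q^2}{8} \big)$ and determinant $\frac{f}{R}$, so is Hurwitz. Its drift is $g_0(S) - a$, where
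\begin{equation}
g_0(S) = \frac{qM}{8} - DS, \qquad g_0'(S) = \frac{1}{8}\left( q^2 - \frac{M}{f} \right) - D.
\nonumber
\end{equation}
As $S \to 0$ we have $g_0 \to 0$ and $g_0' \to \frac{1}{2} - D > 0$. Both $q$ and $\frac{M}{S}$ are positive and have negative derivative with respect to $S$, so $\frac{g_0}{S}$ has negative derivative. Also $q \le \frac{M}{S}$ and $M \le \frac{2\sin(\pi S)}{\pi}$, so $g_0 - a$ obeys the bound \eqref{eq:gbound} and $g_0\big(\frac{1}{20}\big) < 0$. Thus $g_0$ is positive up to a simple zero in $\big(0,\frac{1}{20}\big)$ and negative thereafter.

We now fix $a > 0$ so small that $g_0 - a$ has exactly two zeros, both simple. They lie in $\big(a,\frac{1}{20}\big)$. Let $\mathcal{I} = \big[a,\frac{1}{17}\big]$.

\begin{lemma}
The following hold for all sufficiently small $w > 0$.
\begin{enumerate}
\item[(i)] For each $S \in \mathcal{I}$, \eqref{eq:avg} has exactly one equilibrium $E(S)$ with $r_1, r_2 > 0$. It depends smoothly on $S$ and its Jacobian matrix is Hurwitz.
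\item[(ii)] The function $\bar{g}(S) = g(E(S))$ has exactly two zeros $S_- < S_+$ in $\mathcal{I}$. They are simple and lie in $\big(a,\frac{1}{20}\big)$, and $\bar{g} > 0$ between them.
\item[(iii)] For $S \in \mathcal{I}$, equilibria with $r \ne 0$ have $|r|$ bounded away from zero, and any equilibrium with $r_j = 0$ has $K_j > 4$.
\end{enumerate}
\label{le:eq}
\end{lemma}

\begin{proof}
{\em Step 1.} The equilibrium with $r = 0$ has $K_j = \frac{H'(H^{-1}(S))}{2w}$, which exceeds $4$ for small $w$. For $r \ne 0$ we claim that there is $c_0 > 0$, independent of $w$, such that $F \in \mathcal{I}$ implies
\begin{equation}
r \cdot m = r_1^2 K_1 + r_2^2 K_2 \ge \frac{c_0 |r|^2}{w + |r|}.
\label{eq:cov}
\end{equation}
By scaling $(v,r,w)$ we may assume $w + |r| = 1$, and then $v$ is bounded. Take any convergent sequence of such triples. If the limit of $w$ is positive, then $K_1$ and $K_2$ have positive limits. If it is zero, then $r \cdot m$ tends to the covariance of $y$ and $1_{y>0}$, which is positive. This proves \eqref{eq:cov}. At an equilibrium $r \cdot m = 4|r|^2$, so $|r| \ge \frac{c_0}{8}$ if $r \ne 0$ and $w \le \frac{c_0}{8}$.

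{\em Step 2.} Let $\rho = r_1 + r_2$. We show that every equilibrium with $r \ne 0$ satisfies
\begin{equation}
\frac{\rho}{\sqrt{2}} < -v < \rho.
\label{eq:classC}
\end{equation}
The second inequality holds because $F > 0$. For the first, fix $0 < \alpha < \frac{\pi}{4}$ with $\big(\frac{\alpha}{\pi}\big)^2 > \frac{1}{17}$. If $v \ge -\frac{\rho}{\sqrt{2}}$, then for $|\theta_1|, |\theta_2| < \alpha$ we have $y \ge \rho\big(\cos\alpha - \frac{1}{\sqrt{2}}\big)$. By Step 1 this exceeds $w$ when $w$ is small. Then $F > \frac{1}{17}$, a contradiction.

If $r_1 > 0 = r_2$, then \eqref{eq:classC} gives $\cos^2\theta_1 > \frac{1}{2}$ wherever $h'(y) \ne 0$. Hence
\begin{equation}
K_2 - 4 = K_2 - K_1 = \av{h'(y)\left( \cos^2\theta_1 - \tfrac{1}{2} \right)} > 0.
\nonumber
\end{equation}
The case $r_2 > 0 = r_1$ is symmetric, so (iii) is proved.

{\em Step 3.} Let $U(v,s) = \langle \tilde{h}(v + \sqrt{s}\cos\theta) \rangle$. For a fixed phase difference $\vartheta = \theta_1 - \theta_2$ the two cosines in $y$ combine into one, so
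\begin{equation}
W = \hat{W}(v,e,p) = \av{U(v, e + p\cos\vartheta)}, \qquad e = |r|^2, \quad p = 2r_1r_2 \,.
\nonumber
\end{equation}
Direct calculation gives
\begin{equation}
\frac{\partial U}{\partial s} = \frac{1}{2\pi} \int_0^w h'(y) \, \frac{\sqrt{\max\big( s - (y-v)^2, 0 \big)}}{s} \, dy.
\nonumber
\end{equation}
For $v < 0$ this vanishes for $s \le v^2$ and is strictly increasing for $v^2 \le s \le 2v^2$. At an equilibrium with $r_1, r_2 > 0$ we have $e + p = \rho^2 \in (v^2, 2v^2)$ by \eqref{eq:classC}. Therefore $\hat{W}_p = \av{\frac{\partial U}{\partial s}\cos\vartheta} > 0$. Also
\begin{equation}
m_1 = 2r_1\hat{W}_e + 2r_2\hat{W}_p \,, \qquad m_2 = 2r_2\hat{W}_e + 2r_1\hat{W}_p \,.
\nonumber
\end{equation}
Thus $0 = r_1m_2 - r_2m_1 = 2(r_1^2 - r_2^2)\hat{W}_p$, so $r_1 = r_2$ and $\hat{W}_e + \hat{W}_p = 2$. The eigenvalue transverse to the invariant plane $r_1 = r_2$ is then $-1 + \frac{1}{2}(\hat{W}_e - \hat{W}_p) = -\hat{W}_p < 0$.

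{\em Step 4.} Equilibria with $r_1 = r_2 = R > 0$ are uniformly bounded, and $R$ is bounded away from zero by Step 1. So as $w \to 0$ they converge to the equilibrium of \eqref{eq:ideal}, uniformly for $S \in \mathcal{I}$. The implicit function theorem now gives (i), and shows that $\bar{g} \to g_0 - a$ in $C^1(\mathcal{I})$, which gives (ii).
\end{proof}

We fix such a value of $w$. The next result summarises what we need about \eqref{eq:avg} for $S > 0$.

\begin{corollary}
Consider a solution of \eqref{eq:avg} with $S > 0$.
\begin{enumerate}
\item[(i)] If $\int_0^t g \ge 0$ for all $t \ge 0$, then $S_- \le S \le S_+$ and the solution converges to $E(S)$.
\item[(ii)] If $S \in \mathcal{I}$ and $r_1(0), r_2(0) > 0$, then the solution converges to $E(S)$.
\end{enumerate}
\label{co:avg}
\end{corollary}

\begin{proof}
(i) Suppose $S \ge 1$. Then $\dot{v} \ge 0$, and $\dot{v} \ge \frac{1}{2}$ whenever $v \le 0$ because there $F \le \frac{1}{2}$. So eventually $v > 0$ and $g < -a$, contrary to assumption. Thus $S < 1$. The assumption implies that the $\omega$-limit set contains a point with $g \ge 0$, and the result follows from Lemmas \ref{le:lyap}, \ref{le:drift}, and \ref{le:eq}.

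(ii) By Lemma \ref{le:eq} the equilibria form four disjoint compact sets, according to which of $r_1$ and $r_2$ vanish. The $\omega$-limit set lies in one of them. If it is not $E(S)$, then for some $j$ we have $r_j = 0$ and $K_j > 4$ throughout it. But then the positive function $r_j(t)$ is eventually increasing and tends to zero, which is impossible.
\end{proof}

%===============================================================================
\section{Trapping}
\label{sec:capture}

We now return to \eqref{eq:sys}. In $X$-space let
\begin{equation}
\Gamma = \left\{ (E(S),S) : S_- \le S \le \tfrac{1}{18} \right\}, \qquad
X_\pm = (E(S_\pm),S_\pm), \qquad
X_{\rm in} = \left( E\big(\tfrac{1}{18}\big), \tfrac{1}{18} \right).
\nonumber
\end{equation}
Let $\cU$ be the union of two small disjoint closed balls centred at $X_-$ and $X_+$. Their radius is fixed in \sect{tori}, independently of $\beta$. We say that a solution is {\em trapped} if $X(t) \in \cU$ for all large $t$.

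\begin{lemma}
There exists $\eta > 0$ such that, for small $\beta$, a solution of \eqref{eq:sys} is trapped if either
\begin{enumerate}
\item[(i)] ${\rm dist}(X(0),\Gamma) < \eta$ and $S(t) \ge S_- - \eta$ for all $t \ge 0$, or
\item[(ii)] $|X(0) - X_{\rm in}| < \eta$.
\end{enumerate}
\label{le:capture}
\end{lemma}

\begin{proof}
By Lemma \ref{le:eq} there are $T, \eta_0 > 0$ such that, for all $S \in \mathcal{I}$, the time-$T$ map of \eqref{eq:avg} at least halves distances to $E(S)$ that are at most $\eta_0$. Choose $\eta$ so that points within $\eta$ of $\Gamma$ have $|(v,r) - E(S)| < \eta_0$, and so that
\begin{equation}
a < S_- - 2\eta, \qquad S_+ < \tfrac{1}{18} - 2\eta, \qquad \tfrac{1}{18} + 2\eta < \tfrac{1}{17}.
\nonumber
\end{equation}
Let $S_k$ and $e_k$ be the values of $S$ and $|(v,r) - E(S)|$ at $t = kT$. By compactness, Lemma \ref{le:averaging} holds uniformly over bounded sets of initial points. So, while $S_k \in \mathcal{I}$,
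\begin{equation}
e_{k+1} \le \tfrac{1}{2} e_k + o(1), \qquad
S_{k+1} - S_k = \beta^2 \big( T\bar{g}(S_k) + \cO(e_k) + o(1) \big).
\nonumber
\end{equation}

Let $\eta' > 0$ be small. After a number of steps that is independent of $\beta$, during which $S$ changes by $\cO(\beta^2)$, the following holds for small $\beta$. We have $e_k < \eta'$, and whenever $S_k$ is at least $\eta'$ from both $S_-$ and $S_+$, the increment $S_{k+1} - S_k$ has the sign of $\bar{g}(S_k)$ and size comparable to $\beta^2$.

Since $\bar{g} < 0$ above $S_+$, the sequence stays below $\frac{1}{18} + 2\eta$. If it is ever above $S_- + \eta'$, as in case (ii), then it moves to within $2\eta'$ of $S_+$ and remains there. If it is ever below $S_- - \eta'$, then it decreases past $S_- - \eta$, which is excluded in case (i). Otherwise it remains within $\eta'$ of $S_-$. So in both cases $X(t)$ eventually stays within $C\eta'$ of $X_-$ or $X_+$.
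\end{proof}

%===============================================================================
\section{Excitation of the resonators}
\label{sec:kick}

While $y \le -\frac{a}{2}$ and the bounds \eqref{eq:apriori} hold, the variables $\xi = \beta v$ and $S$ satisfy
\begin{equation}
\frac{d\xi}{d\tau} = S + 2\xi - \chi(\xi), \qquad \frac{dS}{d\tau} = -\xi,
\label{eq:planar}
\end{equation}
with an error of $\cO(\beta)$, where $\tau = \beta t$.

Consider the orbit of \eqref{eq:planar} from $(\xi,S) = (-\ell,\ell)$. While $\xi < 0$ the value of $S$ increases, and the orbit stays bounded because $\chi(\xi) - 4\xi$ is bounded there. If it remained in $\xi < 0$, then $S$ would converge, and hence $\xi \to 0$. But then $\frac{d\xi}{d\tau}$ would have a positive limit, which is impossible. So the orbit reaches $\xi = 0$ with $S > 0$, and thus transversally. By scaling, this value of $S$ is proportional to $\ell$. We fix $\ell$ so that it equals $\frac{1}{18}$.

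\begin{lemma}
Consider a sequence of bounded complete orbits of \eqref{eq:sys}, with $\beta \to 0$, such that
\begin{equation}
v(0) = -a, \qquad S(0) < 2\beta a, \qquad S(0) \to 0, \qquad z(0) \to 0.
\nonumber
\end{equation}
Then infinitely many of these orbits contain a point with $|X - X_{\rm in}| < \eta$.
\label{le:kick}
\end{lemma}

\begin{proof}
{\em Step 1: the resonators are silenced.}
Let $\sigma = S(0) - 2\beta a < 0$. While $u = 0$, the $|z_j|$ decay and
\begin{equation}
v + a = \sigma t \,\re^{\beta t}, \qquad S - 2\beta a = \sigma (1 - \beta t) \,\re^{\beta t}.
\nonumber
\end{equation}
By \eqref{eq:dead} these formulas apply until $\beta y = -\ell$. Since $\sigma \to 0$, at this time $\beta t \to \infty$, and so $(\xi,S) \to (-\ell,\ell)$. The solution then follows the above orbit of \eqref{eq:planar} until it first reaches $y = -\frac{a}{2}$, where $S \to \frac{1}{18}$. Immediately beforehand it has $u = 0$ for a time of at least $\frac{c_1}{\beta}$, for some constant $c_1 > 0$. So on arrival $|z| \le C\re^{-c_1/\beta}$, which is smaller than any power of $\ee$.

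{\em Step 2: the kick.}
The solution next crosses the interval $-\frac{a}{2} \le y \le -\frac{a}{2} + \ee^2$, on which $0 \le u \le \ee^L$. For times of order $\ee^2$ we have $z = \cO(\ee^{L+2})$, and hence $\dot{y} = \frac{1}{18} + o(1)$. Thus the crossing takes a time $\cO(\ee^2)$ and ends with $z = \cO(\ee^{L+2})$.

Afterwards $u = \ee^L$, so $z_j$ spirals about
\begin{equation}
z_j^0 = \frac{\ee^L}{4(1 - \ri\omega_j)},
\nonumber
\end{equation}
and still $\dot{y} = \frac{1}{18} + o(1)$. We reset $t = 0$ to be the time at which $v = -\frac{a}{4}$. Then, for some constant $c_2 > 0$,
\begin{equation}
|z_1(0) - z_1^0| = \big( \sqrt{2}\,c_2 + o(1) \big) \ee^{L+1}, \qquad
|z_2(0) - z_2^0| = \big( c_2 + o(1) \big) \ee^{L+1}.
\label{eq:seed}
\end{equation}

{\em Step 3: the forced response is removed.}
For $y \ge -\frac{a}{3}$, $\psi$ coincides with $\tilde{\psi}(y) = (1 + 4\beta y)h(y) + \ee^L$. On compact sets each derivative of $\tilde{\psi}$ is bounded uniformly in $\beta$. Define functions of $(v,S)$ by $Z^{(0)} = 0$ and
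\begin{equation}
Z_j^{(k+1)} = \frac{1}{1 - \ri\omega_j} \left( \frac{u}{4} - \frac{\partial Z_j^{(k)}}{\partial v}\,\dot{v} - \frac{\partial Z_j^{(k)}}{\partial S}\,\dot{S} \right),
\nonumber
\end{equation}
where $u$, $\dot{v}$, and $\dot{S}$ are evaluated from \eqref{eq:sys} with $\tilde{\psi}$ in place of $\psi$ and $z = Z^{(k)}$. By induction, $Z^{(k+1)} - Z^{(k)}$ and its derivatives are $\cO(\ee^{k+1})$ on compact sets. Thus $Z = Z^{(L+2)}$ and its derivatives are $\cO(\ee)$, and $z = Z(v,S)$ satisfies the $z$-equations with an error of $\cO(\ee^{L+2})$. Near $v = -\frac{a}{4}$ we have $Z = z^0$.

Let $\zeta = z - Z(v,S)$. While $\zeta$ is small, $-\frac{a}{4} \le v \le w$, and $S$ is bounded,
\begin{equation}
\dot{\zeta}_j = (\ri\omega_j - 1)\zeta_j + \tfrac{1}{8} h'(v) \big( \zeta_1 + \bar{\zeta}_1 + \zeta_2 + \bar{\zeta}_2 \big)
+ \cO\big( \beta|\zeta| + |\zeta|^2 + \ee^{L+2} \big).
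\nonumber
\end{equation}
The four frequencies $\pm\omega_1, \pm\omega_2$ are separated by amounts of order $\frac{1}{\ee}$. So the three non-resonant terms in the bracket can be removed by adding suitable $\cO(\ee)$ multiples of them, times $h'(v)$, to $\zeta_j$. After this near-identity change,
\begin{equation}
\dot{\zeta}_j = \big( \ri\omega_j + \Lambda(v) \big)\zeta_j + \cO\big( \beta|\zeta| + |\zeta|^2 + \ee^{L+2} \big),
\qquad \Lambda(v) = \tfrac{1}{8} h'(v) - 1,
\label{eq:zeta}
\end{equation}
and the values of $|\zeta_j(0)|$ are still given by \eqref{eq:seed}.

{\em Step 4: both resonators grow.}
For $t \le \beta^{-1/2}$ we have $\dot{v} = \frac{1}{18} - h(v) + \cO(|\zeta|) + o(1)$. By Lemma \ref{le:eq}(iii), $\Lambda > 0$ at the point where $h(v) = \frac{1}{18}$. So there are $T_1, \Lambda_0 > 0$ such that the following holds for every small $\eta_1 > 0$, once $\beta$ is small. While $|\zeta| \le \eta_1$ and $t \le \beta^{-1/2}$, we have $-\frac{a}{4} \le v \le w$, and $\Lambda(v) \ge 2\Lambda_0$ if $t \ge T_1$.

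Let $[0,t_1]$ be the maximal interval on which
\begin{equation}
t \le \beta^{-1/2}, \qquad \ee^{L+3/2} \le |\zeta| \le \eta_1 \,, \qquad 1 \le \frac{|\zeta_1|}{|\zeta_2|} \le 2.
\nonumber
\end{equation}
On this interval \eqref{eq:zeta} gives
\begin{equation}
\frac{d}{dt} \ln|\zeta_j| = \Lambda(v) + \cO(\beta + |\zeta|), \qquad j = 1,2,
\nonumber
\end{equation}
with a constant independent of $\eta_1$. Thus each $|\zeta_j|$ changes by a bounded factor up to time $T_1$, and then grows at an exponential rate of at least $\Lambda_0$. Consequently $t_1 = \cO(|\ln\ee|)$ and $\int_0^{t_1} |\zeta| \le C\eta_1$. It follows that $\ln\frac{|\zeta_1|}{|\zeta_2|}$ stays within $C\eta_1 + o(1)$ of $\ln\sqrt{2}$. So if $\eta_1$ is fixed sufficiently small, the interval can only end with $|\zeta(t_1)| = \eta_1$.

Along a subsequence, $X(t_1)$ therefore converges to a point with $r_1, r_2 > 0$ and $S = \frac{1}{18}$. The result follows from Corollary \ref{co:avg}(ii) and Lemma \ref{le:averaging}.
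\end{proof}

%===============================================================================
\section{Limit sets}
\label{sec:limit}

We can now describe all solutions. It is enough to examine one point of each limit set, namely a point at which $S$ is least.

\begin{proposition}
For small $\beta$ and all $\nu \in [0,1]$, every solution of \eqref{eq:sys} either converges to $x^*$ or is trapped.
\label{pr:global}
\end{proposition}

\begin{proof}
Suppose not. Then there is a sequence of solutions, with $\beta \to 0$, that do neither. Let $\Omega$ denote the $\omega$-limit set of a member of this sequence. It is compact and consists of bounded complete orbits. Below we pass to subsequences without comment.

First we show that $x^* \notin \Omega$ for small $\beta$. The Butler--McGehee lemma \cite{SmWa95} states that if a compact $\omega$-limit set properly contains a hyperbolic equilibrium, then it contains another point of the stable manifold of that equilibrium. By \eqref{eq:dead}, the set
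\begin{equation}
v = -a, \qquad S = 2\beta a, \qquad r_1 + r_2 \le \tfrac{a}{4},
\nonumber
\end{equation}
is a local stable manifold of $x^*$. So if $x^* \in \Omega$, then by invariance $\Omega$ contains a point of this set with $r_1 + r_2 = \frac{a}{4}$. Lemma \ref{le:averaging} and \eqref{eq:apriori} then produce a complete solution of \eqref{eq:avg} with $S = 0$ for which $r$ is bounded and non-zero. This contradicts Lemma \ref{le:zero}.

Now take a point of $\Omega$ at which $S$ is least, and let $t = 0$ there. Since $\dot{S}(0) = 0$,
\begin{equation}
y + a + D\psi(y) = \Real(z_1 + z_2).
\nonumber
\end{equation}
As $\psi$ is non-decreasing and $\psi(-a) = 0$, this implies
\begin{equation}
|y(0) + a| \le r_1(0) + r_2(0).
\label{eq:ymin}
\end{equation}
So by \eqref{eq:apriori} we may assume that $X(0)$ converges, and the limit $S_0$ of $S(0)$ satisfies $S_0 \ge 0$. By Lemma \ref{le:averaging} the orbits converge to a complete solution of \eqref{eq:avg} with $S = S_0$ and $r$ bounded. Minimality gives $\int_0^t g \ge 0$ for all $t \ge 0$.

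Suppose $S_0 > 0$. By Corollary \ref{co:avg}(i), $S_- \le S_0 \le S_+$, and for small $\beta$ the set $\Omega$ contains a point with ${\rm dist}(X,\Gamma) < \eta$. The original solution comes equally close to $\Gamma$ at arbitrarily late times, and eventually satisfies $S \ge S_0 - \eta$. By Lemma \ref{le:capture}(i) it is trapped, a contradiction.

Suppose instead $S_0 = 0$. Then $z(0) \to 0$ by Lemma \ref{le:zero}. By \eqref{eq:ymin} and \eqref{eq:dead}, $u = 0$ for $t$ near $0$. Thus $\dot{S}(0) = 0$ gives $v(0) = -a$, and $\ddot{S}(0) \ge 0$ gives $S(0) \le 2\beta a$. Equality would put this point on the stable manifold of $x^*$, which is impossible because $x^* \notin \Omega$. So Lemma \ref{le:kick} applies, and $\Omega$ contains a point with $|X - X_{\rm in}| < \eta$. By Lemma \ref{le:capture}(ii) the original solution is trapped, again a contradiction.
\end{proof}

%===============================================================================
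\section{Invariant tori}
\label{sec:tori}

It remains to determine the dynamics over $\cU$. We use the Arnold--Moser theorem on torus flows in the following quantitative form, which is a special case of Theorem 3.1 of Feola {\em et al.}~\cite{FeGi19}.

\medskip
\noindent
{\em There exist $s \in \mathbb{N}$ and $\delta_*, C_* > 0$ with the following property. Let $0 < \gamma < 1$, and let $p(\theta;\kappa)$ be a $C^\infty$ vector field on $\mathbb{T}^2$ depending on $\kappa \in \big[\frac{1}{2},2\big]^2$, with
\begin{equation}
\delta = \gamma^{-1} \sup_\kappa \|p\|_{H^s} + {\rm Lip}\big( \kappa \mapsto p \in H^{s-1} \big) \le \delta_* \,.
\nonumber
\end{equation}
Then there is a map $\alpha(\kappa)$ with $\gamma^{-1}\sup|\alpha - {\rm id}| + {\rm Lip}(\alpha - {\rm id}) \le \delta$ such that, whenever
\begin{equation}
|k \cdot \alpha(\kappa)| > 2\gamma|k|^{-4}, \qquad \text{for all non-zero } k \in \mathbb{Z}^2,
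\label{eq:dioph}
\end{equation}
the vector field $\kappa + p$ is conjugate to the constant field $\alpha(\kappa)$ by a diffeomorphism within $C_*\delta$ of the identity in $H^4$.}
\medskip

The next lemma adapts this to a short curve of frequencies and to finite smoothness.

\begin{lemma}
Consider flows $\dot{\theta} = \kappa(\nu) + p(\theta,\nu)$ on $\mathbb{T}^2$ for which, as $\ee \to 0$,
\begin{equation}
\kappa(\nu) = \big( 1,\sqrt{2} \big) + o(1), \qquad
\kappa'(\nu) = \ee^2 \big( (0,1) + o(1) \big), \qquad
\|p\|_{C^{s+1}(\mathbb{T}^2 \times [0,1])} = \cO(\ee^4).
\label{eq:kamHyp}
\end{equation}
For all $\nu \in [0,1]$ outside a set of measure $\cO(\ee)$, the flow is $C^1$-conjugate to a linear flow with rationally independent frequencies.
\label{le:kam}
\end{lemma}

\begin{proof}
First suppose $p$ is $C^\infty$ in $\theta$. By inverting $\nu \mapsto \kappa_2(\nu)$ and extending by constants, we regard $\nu$, and hence $p$, as a function of $\kappa \in \big[\frac{1}{2},2\big]^2$. The Lipschitz constant of $\nu$ is $\cO(\ee^{-2})$, so with $\gamma = \ee^3$ we have $\delta = \cO(\ee)$. The difference quotients of $\nu \mapsto \alpha(\kappa(\nu))$ are then $\ee^2((0,1) + o(1))$. Since $\alpha(\kappa(\nu))$ is near $(1,\sqrt{2})$, the inequality in \eqref{eq:dioph} can only fail if $|k| \le C|k_2|$. It then fails on a set of $\nu$ of measure at most $C\gamma\ee^{-2}|k|^{-5}$. Summing over $k$ gives $\cO(\ee)$.

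In general, apply this to a sequence of mollifications of $p$ in $\theta$, all of which satisfy \eqref{eq:kamHyp} with the same constants. By Fatou's lemma, every $\nu$ outside a set of measure $\cO(\ee)$ satisfies \eqref{eq:dioph} for infinitely many of them. For such $\nu$ a subsequence of the conjugacies converges in $C^1$ to a diffeomorphism, because $H^4$ embeds compactly in $C^1$ and $\delta$ is small. We may assume the frequencies converge also. Their limit satisfies the non-strict form of \eqref{eq:dioph}, and the conjugacy equation passes to the limit.
\end{proof}

We now fix $l = s + 2$ and $L = 2l + 7$.

\begin{proposition}
The radius of $\cU$ can be chosen so that the following holds for small $\beta$. The complete orbits of \eqref{eq:sys} with $X(t) \in \cU$ for all $t$ form two invariant tori. After a constant scaling of time, the flow on each has the form given in Lemma \ref{le:kam}.
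\label{pr:tori}
\end{proposition}

\begin{proof}
We work near one of $X_\pm$ and write $z_j = r_j\re^{\ri\theta_j}$.

{\em Step 1: averaging.}
Let $B = {\rm diag}(1,1,1,\beta^2)$, and let $f_0(X)$ consist of the right side of \eqref{eq:avg} followed by $g$. In the region considered $\chi(\beta y) = 0$, and the last term of \eqref{eq:psi} has $C^l$-norm $\cO(\ee^7)$. Without this term the system is
\begin{equation}
\dot{X} = B f_1(X,\theta), \qquad
\dot{\theta} = \ee^{-1}\big( 1,\sqrt{2} \big) + (0,\mu) + f_2(X,\theta), \qquad \mu = \ee\nu.
\nonumber
\end{equation}
Here each derivative of $f_1$ and $f_2$ is bounded uniformly in $\beta$, and $\av{f_1} = f_0 + \cO(\beta)$. The components of $f_2$ are $-\frac{u\sin\theta_j}{4r_j}$, so $\av{f_2} = 0$.

Since $(1,\sqrt{2})$ is Diophantine, the equation $\partial_{\theta_1}\Phi + \sqrt{2}\,\partial_{\theta_2}\Phi = \Psi - \av{\Psi}$ can be solved for any smooth $\Psi$ with a fixed loss of derivatives. We can thus perform seven steps of averaging \cite{SaVe07}, treating $\beta$ and $\mu$ as parameters. This coordinate change is $\cO(\ee)$-close to the identity. It removes the dependence on $\theta$ up to $\cO(\ee^7)$, and adds $\theta$-independent terms that are $\cO(\ee)$ together with their derivatives in $X$ and $\mu$. We then restore the omitted term. Since $\ee B^{-1} = \cO(\beta)$, the result is
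\begin{equation}
\dot{X} = B \big( \bar{f}_1(X,\nu) + \cO(\ee^6) \big), \qquad
\dot{\theta} = \omega + \bar{f}_2(X,\nu) + \cO(\ee^6),
\label{eq:nf}
\end{equation}
where
\begin{equation}
\bar{f}_1 = f_0 + \cO(\beta), \qquad \bar{f}_2 = \cO(\ee), \qquad
\partial_\nu\bar{f}_1 = \cO(\ee), \qquad \partial_\nu\bar{f}_2 = \cO(\ee^2).
\nonumber
\end{equation}
All of these estimates hold in $C^l$ with respect to $(X,\theta,\nu)$.

Write $J = Df_0(X_\pm)$ in blocks corresponding to $(v,r)$ and $S$. By Lemma \ref{le:eq}, $J_{11}$ is Hurwitz and $J_{22} - J_{21}J_{11}^{-1}J_{12} = \bar{g}'(S_\pm) \ne 0$. So $J$ is invertible, and $\bar{f}_1$ has a zero $X_0(\nu) = X_\pm + \cO(\beta)$ with $X_0'(\nu) = \cO(\ee)$. Let $\hat{\omega}(\nu) = \omega + \bar{f}_2(X_0(\nu),\nu)$. Then
\begin{equation}
\hat{\omega}'(\nu) = (0,\ee) + \cO(\ee^2).
\label{eq:twist}
\end{equation}

{\em Step 2: a uniform linear estimate.}
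Consider $\dot{Y} = B(JY + R(t))$, and write $Y = (Y_1,Y_2)$ and $R = (R_1,R_2)$ in the same blocks. With $\tilde{Y}_1 = Y_1 + J_{11}^{-1}J_{12}Y_2$ this becomes
\begin{equation}
\dot{\tilde{Y}}_1 = J_{11}\tilde{Y}_1 + R_1 + J_{11}^{-1}J_{12}\dot{Y}_2 \,, \qquad
\dot{Y}_2 = \beta^2 \big( \bar{g}'(S_\pm) Y_2 + J_{21}\tilde{Y}_1 + R_2 \big).
\nonumber
\end{equation}
Apart from the term involving $\dot{Y}_2$ in the first equation, which carries a factor $\beta^2$, this system is triangular and hyperbolic. Let $\|Y\|_\lambda = \sup_t \re^{-\lambda\beta^2|t|}|Y(t)|$. By variation of constants and a Neumann series, there is $\lambda_0 > 0$ such that, for $0 \le \lambda \le \lambda_0$, the equation has a unique solution $Y = \mathcal{G}R$ of finite norm, and
\begin{equation}
\|\mathcal{G}R\|_\lambda \le C\|R\|_\lambda \,.
\label{eq:green}
\end{equation}
Both $\lambda_0$ and $C$ are independent of $\beta$.

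Now put $Y = X - X_0(\nu)$ in \eqref{eq:nf}. This gives $|R| \le C\big( \beta|Y| + |Y|^2 + \ee^6 \big)$. By \eqref{eq:green} with $\lambda = 0$, we can fix the radius of $\cU$, independently of $\beta$, so that every complete orbit over $\cU$ has $Y = \cO(\ee^6)$.

{\em Step 3: the torus.}
Put $Y = \ee^3\hat{Y}$. For $|\hat{Y}| \le 1$, \eqref{eq:nf} becomes
\begin{equation}
\dot{\hat{Y}} = B \big( J\hat{Y} + \hat{R}(\hat{Y},\theta,\nu) \big), \qquad
\dot{\theta} = \hat{\omega}(\nu) + \cO(\ee^4) = \hat{\omega}(0) + \beta^2\hat{Q}(\hat{Y},\theta,\nu),
\label{eq:scaled}
\end{equation}
where the $\cO(\ee^4)$ estimate holds in $C^l$, and $\hat{R}$ and $\hat{Q}$ have $C^l$-norm $\cO(\beta)$. Cut off $\hat{R}$ and $\hat{Q}$ outside $|\hat{Y}| \le \frac{1}{2}$, and write $\theta = \theta_0 + \hat{\omega}(0)t + \vartheta$. Complete solutions with $\theta(0) = \theta_0$ and $\hat{Y}$ bounded are the solutions of
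\begin{equation}
\hat{Y} = \mathcal{G}\hat{R}(\hat{Y},\theta,\nu), \qquad
\vartheta(t) = \beta^2 \int_0^t \hat{Q}(\hat{Y},\theta,\nu).
\label{eq:LP}
\end{equation}

For $\frac{\lambda_0}{l} \le \lambda \le \lambda_0$, the right side of \eqref{eq:LP} is a contraction in $\|\cdot\|_\lambda$ with constant $\cO(\beta)$. This is the usual fixed point problem for a centre manifold, and its solution is $C^{l-1}$ in $(\theta_0,\nu)$ \cite{VaVa87}. The derivatives are bounded uniformly in $\beta$. Indeed, the derivative of order $k$ satisfies the linearisation of \eqref{eq:LP} with a forcing term built from derivatives of lower order. It is therefore bounded in the norm with $\lambda = \frac{k\lambda_0}{l}$, by \eqref{eq:green} and induction. The large vector $\hat{\omega}(0)$ only translates the argument $\theta$, so does not enter these estimates.

The complete orbits in question thus form the graph of a function $\hat{Y}(\theta_0,\nu)$ that is bounded in $C^{l-1}$. By \eqref{eq:green} this function is $\cO(\beta)$, so the cut-off has no effect on it. By Step 2 the graph contains every complete orbit over this component of $\cU$. On the graph, \eqref{eq:scaled} gives $\dot{\theta} = \hat{\omega}(\nu) + \cO(\ee^4)$ in $C^{s+1}$. After multiplying this vector field by $\ee$ and using \eqref{eq:twist}, we obtain \eqref{eq:kamHyp}.
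\end{proof}

%===============================================================================
\section{Proof of Theorem \ref{th:main}}
\label{sec:proof}

The constants $a$, $w$, $\ell$, and $L$, and the set $\cU$, have now been fixed. Take $\beta$ small enough that Lemma \ref{le:basic} and Propositions \ref{pr:global} and \ref{pr:tori} apply. Then for every $\nu \in [0,1]$, \eqref{eq:sys} is a self-excited Lur'e system in six real dimensions, with a $C^\infty$ nonlinearity and a controllable and observable linear part.

By Proposition \ref{pr:global}, a solution that does not converge to $x^*$ is trapped. Its $\omega$-limit set is then a connected union of complete orbits over $\cU$, so lies in one of the two tori of Proposition \ref{pr:tori}. By Lemma \ref{le:kam}, for all $\nu$ outside a set of measure $\cO(\ee)$, the flows on both tori are $C^1$-conjugate to linear flows with rationally independent frequencies. For small $\beta$ such values of $\nu$ exist, and we choose one.

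A periodic orbit is its own $\omega$-limit set, so would have to be $x^*$ or lie in one of the tori. Neither torus contains a periodic orbit. \qed

%===============================================================================
\section{Discussion}
\label{sec:conc}

Theorem \ref{th:main} shows that Yakubovich's conclusion cannot be strengthened to the existence of a cycle, not even an unstable one. Together with Proposition \ref{pr:hb}, it also shows that harmonic balance can predict a limit cycle for a system that does oscillate but has no periodic orbit of any period or amplitude.

The example requires only mild tuning. Proposition \ref{pr:global} holds for every $\nu$, and the proportion of values of $\nu$ for which there is no periodic orbit tends to one as $\beta \to 0$. The tuning serves only to avoid resonance on the tori. On the other hand, the proof does not provide explicit values for $w$ and $\beta$.

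Two questions are left open. First, the least dimension of a self-excited Lur'e system with no periodic orbit is now known to lie between three and six, and its value remains to be determined. Second, our bounded nonlinearity $\varphi$ is not monotone. It has the small negative slope $-4\beta$ at the equilibrium, and this is the source of the instability. We do not know if a periodic orbit must exist when $\varphi$ is also monotone, or when it is an ideal relay.

\end{document}
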